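# Speedability versus Randomness: The Exact Thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hölzl, Janicki, Merkle and Stephan separated the superspeedable from the speedable numbers and constructed a superspeedable Schnorr random number. We determine how much randomness each of these results tolerates. The separation can be witnessed by a computably random number, but speedability and superspeedability coincide on the partial computably random numbers. A partial computably random number can be superspeedable. It can also be left-computable without being speedable or Martin-Löf random. Both results are optimal in the usual hierarchy, because every left-computable Kolmogorov–Loveland random number is Martin-Löf random.

## 1 Introduction

An algorithm that approximates a random number from below should be unable to cover a large part of the remaining distance in one step. How far this intuition is correct depends on the notion of randomness and on the meaning of "large".

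**Definition 1.** A *left-approximation* of $x$ is a computable increasing sequence $(x_n)_n$ of rationals converging to $x$. If there is one, $x$ is *left-computable*. The number $x$ is *speedable* if some left-approximation satisfies
$$\liminf_{n\to\infty}\frac{x-x_{n+1}}{x-x_n}<1,$$
and *superspeedable* if this limit inferior is $0$ for some left-approximation.

We consider numbers in $(0,1)$ and apply randomness notions to their binary expansions. A number is *computably random* (CR) if no computable martingale is unbounded on its expansion. It is *partial computably random* (PCR) if the same holds for all partial computable martingales defined along the expansion. It is *Kolmogorov–Loveland random* (KLR) if this remains true for strategies that choose adaptively which unread bit to bet on next. With MLR and SR denoting Martin-Löf and Schnorr randomness, we have
$$\mathrm{MLR}\subseteq\mathrm{KLR}\subseteq\mathrm{PCR}\subseteq\mathrm{CR}\subseteq\mathrm{SR}.$$
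All inclusions are strict, the first by a recent result of Liu and Meng [6]. See [2, 9] for background.

Merkle and Titov [8] introduced speedability and showed that it excludes Martin-Löf randomness. Hölzl and Janicki [4] found a left-computable number with neither property. Answering a question of Barmpalias, Hölzl, Janicki, Merkle and Stephan [5] constructed a speedable number that is not superspeedable. Neither example is Schnorr random, and [5] asks in both cases whether a Schnorr random example exists.

The same article shows that Schnorr random numbers can be superspeedable. It also shows that they cannot be *regainingly approximable*, that is, have a left-approximation with $x-x_n\le2^{-n}$ infinitely often. It asks what happens for other notions, such as computable randomness. We give the answer for the whole chain above.

**Theorem 2.**

1. There is a computably random number that is speedable but not superspeedable.
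2. Every speedable partial computably random number is superspeedable.
3. There is a superspeedable partial computably random number.
4. There is a left-computable partial computably random number that is neither speedable nor Martin-Löf random.
5. Every left-computable Kolmogorov–Loveland random number is Martin-Löf random, and hence not speedable.

Part 1 strengthens the separation theorem of [5], and part 2 shows that it cannot be moved further up the chain. Parts 3 and 5 do the same for the superspeedable Schnorr random number of [5]. The following table records which left-computable numbers exist.

| | regainingly approximable | superspeedable | speedable, not superspeedable | not speedable, not MLR |
|---|---|---|---|---|
| SR | no [5] | yes [5] | yes | yes |
| CR | no | yes | **yes** (part 1) | yes |
| PCR | no | **yes** (part 3) | **no** (part 2) | **yes** (part 4) |
| KLR | no | **no** (part 5) | no | **no** (part 5) |

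## 2 Speedability versus predictability

We begin with a flexible way of witnessing speedability.

**Lemma 3.** Let $(a_n)_n$ and $(b_n)_n$ be uniformly computable sequences of reals smaller than $x$, with $(a_n)_n$ nondecreasing and converging to $x$. Let $\theta=\liminf_n\frac{x-b_n}{x-a_n}$. Then $x$ is speedable if $\theta<1$, and superspeedable if $\theta=0$.

*Proof.* Clearly $x$ is left-computable. Thin out a left-approximation effectively to a sequence $(z_j)_j$ such that $a_n\le z_j$ implies $b_n<z_{j+1}$. For large $n$, choose $j$ with $z_{j-1}<a_n\le z_j$. Then
$$\frac{x-z_j}{x-z_{j-1}}\cdot\frac{x-z_{j+1}}{x-z_j}\le\frac{x-b_n}{x-a_n}.$$
So for $(z_j)_j$ the limit inferior in Definition 1 is at most $\sqrt\theta$. ∎

**Definition 4.** An irrational number is *predictable* if there is an algorithm that halts on every prefix of its binary expansion, accepts infinitely many of these prefixes, and accepts such a prefix only if the next bit is $1$.

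**Theorem 5.** Every irrational speedable number is predictable or superspeedable.

*Proof.* Suppose that $x$ is not predictable and that $(a_n)_n$, with $a_0>0$, witnesses its speedability. Put $h_n=a_{n+1}-a_n$ and
$$L=\liminf_n\frac{x-a_n}{h_n}\in[1,\infty).$$
Call the numbers $2^{-m}\lfloor2^mx\rfloor$, for $m\in\mathbb N$, the *truncations* of $x$. If $t<t'$ are consecutive distinct truncations, then $t=0.\sigma$ and $t'=0.\sigma1$ for a prefix $\sigma1$ of the expansion. In particular, $t'-t$ is a power of two and $t'$ is an integer multiple of it.

**Claim 1.** For every rational $r\in(0,L)$ and almost all $n$, the interval $[a_n,a_n+rh_n]$ lies below $x$ and contains at most one truncation.

*Proof.* By definition of $L$, the interval lies below $x$ for all $n$ from some $n_0$ on. On input $\sigma$, search for the first $m$ with $a_m>0.\sigma$. Accept if $a_n+rh_n\ge0.\sigma1$ for some $n$ with $n_0\le n<m$, and reject otherwise.

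This algorithm halts on all prefixes of the expansion, and each accepted prefix is followed by $1$. If infinitely many of the intervals contained two truncations, it would accept infinitely many prefixes. ◁

**Claim 2.** There are a rational $c\in(0,1/2]$, an infinite set $S$ and truncations $p_n$ for $n\in S$ such that each $p_n$ is a multiple of a power of two that is at least $ch_n$, and along $S$,
$$\frac{x-a_n}{h_n}\to L,\qquad\frac{x-p_n}{h_n}\to0 .$$

*Proof.* Let $t_n<t_n'$ be the two least truncations that are at least $a_n$. Choose $S$ along which $(x-a_n)/h_n\to L$ and $(x-t_n)/h_n$ converges to some $\theta$.

If $\theta=0$, then for almost all $n\in S$ the distance from $t_n$ to the preceding truncation is at least $t_n-a_n\ge h_n/2$. Take $p_n=t_n$.

Suppose $\theta>0$. Claim 1, applied to all rational $r\in(0,L)$, gives $(x-t_n')/h_n\to0$ along $S$. Hence $t_n'-t_n\ge\theta h_n/2$ for almost all $n\in S$, and we take $p_n=t_n'$. In both cases we discard finitely many elements of $S$. ◁

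Fix rationals $r,r'$ with $1/2\le r<L<r'\le r+c/4$. Let $u_n$ be the power of two with $ch_n/2<u_n\le ch_n$. The interval $[a_n+rh_n,a_n+r'h_n]$ is shorter than $u_n/2$. Let $b_n$ be the multiple of $u_n$ in this interval if there is one, and let $b_n=a_n$ otherwise.

Suppose that $n$ is large and $b_n\ge x$. Then
$$a_n\le b_n-u_n<b_n-u_n/2<a_n+rh_n<x<b_n.$$
So $b_n-u_n$ and $b_n-u_n/2$ are two truncations in $[a_n,a_n+rh_n]$, contrary to Claim 1. After changing finitely many terms, we therefore have $b_n<x$ for all $n$.

By Claim 2, $b_n=p_n$ for almost all $n\in S$, and $(x-b_n)/(x-a_n)\to0$ along $S$. Now apply Lemma 3. ∎

Betting on $1$ after each accepted prefix shows that predictable numbers are not partial computably random. Selecting these bits shows that they are not even Mises–Wald–Church stochastic.

**Corollary 6.** A partial computably random number, or more generally a Mises–Wald–Church stochastic number, is speedable if and only if it is superspeedable. ∎

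## 3 Superspeedability versus computable randomness

We fix some conventions for this section and the next. A *partial martingale* $d$ has positive rational values and value $1$ at the empty string. Its domain is closed under prefixes and siblings, and $2d(\sigma)=d(\sigma0)+d(\sigma1)$ wherever these values are defined. Positivity is no restriction, since we can average with the constant $1$.

We say that $d$ has the *savings property* if $d(\tau)\ge d(\sigma)-2$ whenever $\sigma\sqsubseteq\tau$ are in its domain. This can be arranged effectively, preserving the domain and success: bet only with an active part of the capital, and put half of that part aside whenever it exceeds $2$.

Let $(d_e)_e$ enumerate the partial computable martingales with the savings property. To obtain $d_e$, run the $e$-th program. Accept its values at $\sigma0$ and $\sigma1$ together, once the value at $\sigma$ is accepted and both computations have halted with admissible results. A value is *known at stage $s$* if it is accepted within $s$ steps.

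Write $[\sigma]=[0.\sigma,\,0.\sigma+2^{-|\sigma|})$ and $d_e([\sigma])=d_e(\sigma)$. Extend $d_e$, noneffectively, by making no bets outside its domain. The extension has the savings property, so its value at $\sigma$ is at most $2|\sigma|+1$. Hence there is a continuous nondecreasing function $F_e\colon[0,1]\to[0,1]$ whose slope between the endpoints of each $[\sigma]$ is this value.

If $d_e(\sigma)$ is known, then we can compute $F_e$ at the endpoints of every $[\tau]$ with $\tau\sqsubseteq\sigma$. If $d_e$ is total, then $F_e$ is computable.

Finally, let $v(n)$ be the largest $j$ such that $2^j$ divides $n+1$. The solutions of $v(n)=j$ form an arithmetic progression with difference $2^{j+1}$.

**Theorem 7** (Brattka, Miller, Nies [1]). Every computable nondecreasing function on $[0,1]$ is differentiable at every computably random number.

**Theorem 8.** There is a computably random number that is speedable but not superspeedable.

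As in the separation theorem of [5], we make every left-approximation of $x$ stop short of $x$ at regularly spaced scales. Here we attempt this only when it would cost little against the martingales. This precaution ensures computable randomness, and Theorem 7 then shows that almost all attempts are permitted.

*Proof.* Let $(W_e)_e$ enumerate the computably enumerable sets of rationals.

*Construction.* We describe a procedure that asks $\Sigma^0_1$ questions. At step $n\ge1$ it has

- a dyadic interval $I_n$ of length $4^{-n}$,
- rational weights $w_j\ge0$, almost all zero,
- a task counter $k$, and a finite set of *retired* indices.

Initially $I_1=[1/2,3/4)$, all weights are zero, $k=0$, and no index is retired. Put
$$D=\sum_{j:\,w_j>0}w_jd_j,\qquad N(k)=2^{k+7},$$
and let $D_{<e}$ be the part of this sum with $j<e$. At step $n$, write $u=4^{-n-1}$. For a quarter $T=[t,t+u)$ of $I_n$, write $T^-=[t-2u,t-u)$. The *best* quarter is the leftmost one that minimizes $D$.

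*Even $n$.* If some quarter $Q$ has $D(Q)>D(I_n)+2^{-k}$, *postpone* task $k$ and let $I_{n+1}$ be the best quarter. Otherwise, *perform* task $k$. Let $T$ be the rightmost quarter and $j=v(k)$, and ask whether $d_j$ is defined on all strings of length $2N(k+2^{j+1})$.

- If yes, put $I_{n+1}=T$. If moreover $w_j=0$, set $w_j=2^{-k}/d_j(T)$.
- If no, put $I_{n+1}=T^-$, which is the second quarter, and set $w_j=0$.

After performing the task, increase $k$ by one.

*Odd $n$.* Let $e=v(n)-1$ and let $T$ be the best quarter. If $e$ is retired, or if
$$D_{<e}(T^-)>D_{<e}(T)+2^{-e},\tag{1}$$
put $I_{n+1}=T$. Otherwise ask whether $W_e$ meets $(t-3u,t-u)$.

- If yes, put $I_{n+1}=T$.
- If no, put $I_{n+1}=T^-$ and retire $e$. Multiply the weights $w_j$ with $j\ge e$ by a positive rational so small that their total contribution to $D(T^-)$ is at most $2^{-e}$.

*Verification.* For $I=[a,a+\ell)$ let $H(I)=[a-2\ell/3,a+\ell]$. For every quarter $T$ of $I_n$, the intervals
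$$H(T^-)=[t-8u/3,\ t-u],\qquad H(T)=[t-2u/3,\ t+u]\tag{2}$$
lie in $H(I_n)$. In particular, all intervals considered lie in $H(I_1)=[1/3,3/4]$. Call a run of the procedure *sound* if all its positive answers are correct.

**Claim.** In a sound run every step can be carried out, and always $D(I_n)\le8$.

*Proof.* Consider the steps carried out so far. The quantity $D(I_n)$, computed with the current weights, starts at $0$. It increases by at most $2\cdot2^{-k}$ when task $k$ is performed, by at most $2\cdot2^{-e}$ when $e$ is retired, and on no other occasion. So its total increase, and hence its total decrease, is at most $8$.

Postponing task $k$ decreases it by more than $2^{-k}/3$, so this happens at most $24\cdot2^k$ times. Consequently, if the counter is $k$ at step $n$, then
$$n\le2\bigl(k+24(2^{k+1}-1)\bigr)+2<N(k).$$
Suppose $w_j>0$ at step $n$. The last performed task $k'$ with $v(k')=j$ received a positive answer, and the counter is at most $k'+2^{j+1}$. Thus $d_j$ is defined on all strings of length $2(n+1)$, which is all that step $n$ needs. ◁

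In a sound run, the intervals $H(I_n)$ shrink to a point. Let $x$ be this point for the *true* run, in which all answers are correct. Let $x_s$ be the point for the run that answers yes exactly to the questions confirmed within $s$ steps.

The $x_s$ are uniformly computable. By (2), when two runs first differ, the one answering yes has the larger limit. So $(x_s)_s$ is nondecreasing. Its runs agree with the true run for longer and longer, so $x_s\to x$.

In the true run each $w_j$ is eventually constant, because only the retirement of some $e\le j$ can rescale it. Its final value is positive exactly if $d_j$ is total.

*The number $x$ is computably random.* Otherwise some total $d_j$ succeeds on its binary expansion, and we may assume that it succeeds on both expansions if $x$ is dyadic. The savings property then gives $d_j(I_n)\to\infty$. This contradicts $w_jd_j(I_n)\le8$.

*The number $x$ is speedable.* As $x$ is not computable, $x_s<x$ for all $s$. Let $n(s)$ be the first step at which the $s$-th run differs from the true run. Since $n(s)\to\infty$, infinitely many $s$ satisfy $n(s+1)>n(s)$. For these $s$, with $T$ taken from step $n(s)$, we have $x_s\in H(T^-)$ and $x_{s+1},x\in H(T)$. By (2),
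$$x_{s+1}-x_s\ge u/3,\qquad x-x_{s+1}\le5u/3.$$
So $(x-x_{s+1})/(x-x_s)\le5/6$, and Lemma 3 applies.

*The number $x$ is not superspeedable.* Let $(y_i)_i$ be a left-approximation of $x$, with range $W_e$. A negative answer about $W_e$ in the true run would put $x$ in $H(T^-)$. Almost all $y_i$ would then lie in $(t-3u,t-u)$, so the answer would be incorrect. Hence $e$ is never retired.

For the final weights, $F=\sum_{j<e}w_jF_j$ is computable and nondecreasing, so $F'(x)$ exists by Theorem 7. The intervals $T$ and $T^-$ have length $u$ and lie within distance $7u$ of $x$. Therefore both $D_{<e}(T)$ and $D_{<e}(T^-)$ tend to $F'(x)$, and (1) holds only finitely often for $e$.

It follows from (2) that for almost all $n$ with $v(n)=e+1$ there is a $y\in W_e$ with
$$4^{-n}/12<x-y<4^{-n}.$$
Given a large $i$, take the least $n$ with $v(n)=e+1$ and $4^{-n}\le x-y_i$. The corresponding $y$ exceeds $y_i$, so $x-y_{i+1}>4^{-n}/12$. By minimality, $x-y_i<4^{-n+2^{e+2}}$. Thus
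$$\frac{x-y_{i+1}}{x-y_i}>\frac{4^{-2^{e+2}}}{12}$$
for almost all $i$. ∎

## 4 Benignness versus partial computable randomness

Corollary 6 leaves two possibilities for a left-computable partial computably random number: it is superspeedable, or it is not speedable. We show that both occur outside the Martin-Löf random numbers.

**Theorem 9.** There is a superspeedable partial computably random number.

We use the standard method of following the leftmost path along which a mixture of partial martingales stays bounded; compare [9, Section 7.4]. We add bets of our own that force this path to jump.

*Proof.* By Corollary 6, it suffices to make the number speedable. Put $\eta_k=2^{-k}/(k+2)$ and compute $m_k\ge2$ with $\eta_k(2^{m_k-1}-1)>4$. Compute $0=n_0<n_1<\cdots$ such that at most a fraction $2^{-k}$ of the strings of length $n_{k+1}-n_k$ avoid the substring $0^{m_k}$. *Block $k$* consists of the positions in $[n_k,n_{k+1})$.

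*Construction.* For $|\tau|\le n_{e^2}$ let $d_e^*(\tau)=1$. For longer $\tau$, let $d_e^*(\tau)=d_e(\tau)/d_e(\tau\upharpoonright n_{e^2})$ once our simulation has accepted $d_e(\tau)$, and let it be $0$ until then.

Let $M_s$ be the current value of $\sum_e2^{-e}d_e^*$ plus the *corrections* added before stage $s$. Each correction will satisfy the martingale equation and vanish at the empty string. Thus $M_s$ is a computable rational-valued function with initial value $2$ and
$$M_s(\tau0)+M_s(\tau1)\le2M_s(\tau).$$
Let $X_s$ be the leftmost infinite sequence on whose prefixes $M_s\le2$. It is uniformly computable: a prefix $\tau$ is followed by $0$ exactly if $M_s(\tau0)\le2$.

At even stages we advance the simulation of the $d_e$. At stage $s=2i+1$, let $k=v(i)$ and $\rho=X_s\upharpoonright n_k$. Let $A$ be the set of those $e$ with $e^2\le k$ for which $d_e(\rho)$ has been accepted. We *act for $(\rho,|A|)$* if

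- we have not acted for this pair before,
- $d_e(X_s\upharpoonright n_{k+1})$ has been accepted for every $e\in A$, and
- there is a $\sigma\sqsupseteq\rho$ with $\sigma0^{m_k}\sqsubseteq X_s\upharpoonright n_{k+1}$.

To act, take the shortest such $\sigma$ and add the following correction. It has value $\eta_k(2^l-1)$ at $\sigma0^l$ for each $l\ge0$, value $-\eta_k$ at all other extensions of $\sigma$, and value $0$ elsewhere.

*Verification.* A given string is affected by at most $k+2$ actions for block $k$. So the sum of the corrections is always at least $-\sum_k2^{-k}=-2$.

An action changes $M_s$ only on proper extensions of $\sigma$, and by choice of $m_k$ it makes $M_{s+1}(\sigma0^{m_k-1})>2$. Hence
$$X_s\sqsupseteq\sigma0^{m_k},\qquad X_{s+1}\sqsupseteq\sigma0^l1\quad\text{for some }l\le m_k-2.\tag{3}$$
At all other stages $M_s$ can only increase. So $(X_s)_s$ is lexicographically nondecreasing and has a limit $X$.

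On every prefix of $X$, the final value of $2^{-e}d_e^*$ is at most $4$. Therefore $X$ is partial computably random. The reals $x_s=0.X_s$ are thus smaller than their limit $x=0.X$. Moreover, $X$ contains $0^{m_k}$ within block $k$ for almost all $k$, since otherwise it would fail a Schnorr test.

Say that $e$ *spoils* block $k$ if $e^2\le k$ and $d_e$ is defined at $X\upharpoonright n_k$ but not at $X\upharpoonright n_{k+1}$. Each $e$ spoils at most one block, so at most $\sqrt K+1$ of the blocks $0,\dots,K$ are spoiled. Fix one of the infinitely many unspoiled blocks $k$ within which $X$ contains $0^{m_k}$.

Let $\rho=X\upharpoonright n_k$ and let $A$ be the final set belonging to $\rho$. We act for $(\rho,|A|)$ at some stage $s$, since otherwise the conditions for doing so would eventually hold permanently. Take $\sigma$ and $l$ as in (3).

From stage $s$ on, the path extends $\rho$. So there are no further actions for earlier blocks, and none for block $k$, because $A$ is final. Actions for later blocks, and the martingales with $e^2>k$, only change values at strings longer than $n_{k+1}$. The martingales in $A$ have converged on all prefixes of $\sigma0^{m_k}$ and their siblings. The other martingales with $e^2\le k$ never converge on an extension of $\rho$.

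Consequently, the values $M_{s+1}(\tau0)$ for $\rho\sqsubseteq\tau\sqsubseteq\sigma0^l$ are final, and $X\sqsupseteq\sigma0^l1$. With $u=2^{-|\sigma|-l-1}$, we obtain $x-x_{s+1}\le u$ and $x_{s+1}-x_s\ge u/2$. So $(x-x_{s+1})/(x-x_s)\le2/3$ for infinitely many $s$, and Lemma 3 applies. ∎

**Theorem 10.** There is a left-computable partial computably random number that is neither speedable nor Martin-Löf random.

Whenever a martingale reveals more of its capital to the left of our approximation, we increase the approximation by a fixed small multiple of that capital. These *payments* defeat the martingale. Since they come only after the martingale has converged, they also prevent superspeedability.

While waiting for convergence, we stay in a short interval, and these intervals form a Solovay test. The difficulty is to find intervals from which the payments of higher priority cannot expel us. We search for them at many scales at once. A tree of strategies that moves in small, delayed steps is also used in [3] and [4].

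*Proof.* A *node* is a finite string $\alpha$ over $\mathbb N\cup\{\infty\}$. Write $d_\alpha=d_{|\alpha|}$ and $F_\alpha=F_{|\alpha|}$, and put
$$A(\alpha)=\{\beta:\beta\infty\sqsubseteq\alpha\},\qquad\eta_\alpha=\frac{3^{-|\alpha|}}6,\qquad q_\alpha=\eta_\alpha+2\sum_{\beta\in A(\alpha)}\eta_\beta,\qquad q_\alpha^+=q_\alpha+\eta_\alpha .$$
Summing geometric series gives
$$q_\alpha^+\le\tfrac12,\qquad q_\beta^+\le q_\alpha\ \text{ if }\beta\in A(\alpha),\qquad q_\gamma^+\le q_\alpha\ \text{ if }\alpha k\sqsubseteq\gamma\text{ with }k\in\mathbb N.\tag{4}$$

*Construction.* We define nondecreasing rationals $x_s$, starting with $x_0=1/4$. Each node $\beta$ receives a weight $\varepsilon_\beta>0$ at its first visit. Let $P_\beta(s)$ be the total amount paid by $\beta$ before stage $s$, and put
$$V_\alpha(s)=x_s-\sum_{\beta\in A(\alpha)}P_\beta(s),\qquad G_\alpha(r)=r-\sum_{\beta\in A(\alpha)}\varepsilon_\beta F_\beta(r).$$
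Let $R_n(y)$ be the least multiple of $2^{-n}$ greater than $y$.

Nodes work in consecutively numbered *rounds*. Certain positive numbers will be *recorded*; initially only $1$ is recorded. Stage $s$ begins with a visit to the root. A visited node $\alpha$ acts according to the first applicable case.

1. *No round of $\alpha$ is in progress.* Start one. Choose a positive rational *tolerance* $\delta$ that is at most $1/100$ of every recorded number. If this is the first round, put $\varepsilon_\alpha=\delta$. Choose $N$ with $6\cdot2^{-N}\le\delta$, and let $K=\lceil80/\eta_\alpha^2\rceil$. The *scales* of the round are $N+1,\dots,N+K$, and its *stride* is $\zeta=2^{-N-K}$. Record $\zeta$ and end the stage.

2. *Round $k$ is in progress and has no window.* Look for a scale $n$ such that, with $r=R_n(x_s)$, the *margin*
$$G_\alpha(r)-V_\alpha(s)-q_\alpha(r-x_s)$$
is positive. If there is none, take a *step* of size $\zeta$ and end the stage. Otherwise choose such an $n$, record the margin, make $[r-2^{-n},r)$ the *window* of the round, and visit $\alpha k$.

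3. *Round $k$ is in progress and has window $[\sigma]$.* If $d_\alpha(\sigma0)$ is not known at stage $s$, visit $\alpha k$. Otherwise end the round, *pay* the amount that raises $P_\alpha$ to $\varepsilon_\alpha F_\alpha(0.\sigma)$, and visit $\alpha\infty$.

The stage ends at the latest when a node is visited for the first time. We obtain $x_{s+1}$ by adding all payments and steps of the stage to $x_s$.

*Verification.* The tolerances chosen after a number $z$ has been recorded sum to at most $z/99$. Successive windows of a node get shorter, and each contains the approximation when it is found. So their left endpoints are nondecreasing, and payments are nonnegative. Also $P_\alpha\le\varepsilon_\alpha$.

A node $\alpha$ is *alive at $t$* if it is visited at some stage $\le t$ and, for every $\beta k\sqsubseteq\alpha$ with $k\in\mathbb N$, round $k$ of $\beta$ has not ended before stage $t$. A round of $\alpha$ is *current at $t$* if $\alpha$ is alive at $t$ and the round starts by stage $t$ and has not ended before stage $t$. We will prove the following by induction on $t$.

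> $(*_t)$ We have $x_t<1$, and $x_t$ lies in every window that was found before stage $t$ and whose round is current at $t$.

This invariant makes case 2 effective. Indeed, whenever $\alpha$ is in case 2, every $\beta\in A(\alpha)$ has just ended a round that started after the present round of $\alpha$. Hence:

> $(\dagger)$ The window on which $\beta$ has just paid contains $x_s$ and is shorter than the stride of $\alpha$.

So $F_\beta(R_n(x_s))$ is available for all scales $n$ of $\alpha$.

Write $\Delta(s,t)$ for the sum of the tolerances chosen at stages $s,\dots,t-1$. In Claims 1 and 2 we assume the invariant up to and including $t$.

**Claim 1.** If a round of $\alpha$ starts at stage $s$ and is current at $t$, then
$$V_\alpha(t)-V_\alpha(s)\le q_\alpha^+(x_t-x_s)+2\Delta(s,t).$$

*Proof.* We use induction on $|\alpha|$ and may assume $t>s$. Write $q=q_\alpha$ and $\eta=\eta_\alpha$, and let $\delta,\zeta,K$ be the parameters of the round. Then $\delta\le\Delta(s,t)$.

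Let $t'$ be the stage at which the window is found if this happens before $t$, and let $t'=t$ otherwise. By the invariant, $V_\alpha(t)-V_\alpha(t')\le x_t-x_{t'}\le\delta$.

Let $s=s_0<\dots<s_{m-1}$ be the stages in $[s,t')$ at which $\alpha$ is visited, and let $s_m=t'$. Put
$$z_i=x_{s_i},\qquad U_i=V_\alpha(s_i)-qz_i,\qquad\ell=z_m-z_0.$$
It remains to prove $U_m-U_0\le\eta\ell+\delta$. We use three estimates.

(a) *For $i\le j$, we have $U_j-U_i\le z_j-z_i$.* This is immediate.

(b) *For $i<m$, we have $U_{i+1}-U_i\le2\zeta$.* At stage $s_i$, the quantity $V_\alpha$ grows by at most $\zeta$, and all nodes of $A(\alpha)$ end a round. The shortest of them starts a new round at stage $s_i+1$. At the stage at which that round ends, the next node of $A(\alpha)$ starts a round, and so on. When the last of them ends its round, $\alpha$ is visited.

So the period from $s_i+1$ to $s_{i+1}$ splits into rounds of nodes $\beta\in A(\alpha)$, the last one possibly unfinished. On each of them, $V_\alpha$ grows by at most as much as $V_\beta$. By the induction hypothesis and (4), its total growth over the period is at most $q(z_{i+1}-z_i)+2\zeta/99$. This proves (b).

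(c) *If $1\le i<j<m$, if $n$ is a scale, and if $r=R_n(z_i)\le z_j$, then $U_{j+1}-U_i\le z_{j+1}-r$.* By $(\dagger)$, at stage $s_j$ each $\beta\in A(\alpha)$ pays on a window whose left endpoint is at least $r$. Therefore
$$V_\alpha(s_{j+1})\le z_{j+1}-r+G_\alpha(r).$$
The search failed at stage $s_i$, so $G_\alpha(r)\le V_\alpha(s_i)+q(r-z_i)$. Since $r\le z_{j+1}$, this proves (c).

Fix a scale $n$ and put $h=2^{-n}\ge\zeta$. Starting from $i=1$, repeat the following as long as possible: take the least $j$ with $i<j<m$ and $z_j\ge R_n(z_i)$, and replace $i$ by $j+1$. Let $J_n$ be the set of the indices $j$ used. Each corresponds to a different multiple of $h$ in $(z_0,z_m]$, so $|J_n|\le\ell/h+1$.

Put $g_j=z_{j+1}-z_{j-1}$. In one passage from $i$ to $j+1$ we have $z_{j-1}<R_n(z_i)$. So $U$ increases by at most $g_j$ by (c), and by at most $h+4\zeta\le5h$ by (a) and (b). Also $U_1-U_0\le2h$, and from the final $i$ to $m$ the increase is at most $h+2\zeta\le3h$. Thus
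$$U_m-U_0\le5h+\sum_{j\in J_n}\min(g_j,5h).$$
The terms with $g_j\le\eta h/2$ contribute at most $\eta\ell/2+h$. Let $E_n$ be the contribution of the other terms. Summing over the $K$ scales gives
$$\sum_nE_n\le\sum_{0<j<m}\ \sum_{n:\,2^{-n}<2g_j/\eta}5\cdot2^{-n}\le\frac{20}{\eta}\sum_{0<j<m}g_j\le\frac{40\ell}{\eta}.$$
By choice of $K$, some scale has $E_n\le\eta\ell/2$. For this scale we obtain $U_m-U_0\le\eta\ell+6h\le\eta\ell+\delta$. ◁

**Claim 2.** Let $\gamma$ be first visited at stage $s$ and alive at $t$. If $q^+_{\gamma'}\le c$ for all $\gamma'\sqsupseteq\gamma$, then
$$V_\gamma(t)-V_\gamma(s)\le c(x_t-x_s)+3\Delta(s,t).$$

*Proof.* The period from $s$ to $t$ splits into the first rounds of $\gamma,\gamma\infty,\gamma\infty\infty,\dots$, the last one possibly unfinished. Apply Claim 1 to each of them and use
$$V_\gamma=V_{\gamma\infty^i}+\sum_{j<i}P_{\gamma\infty^j}.$$
The payments of these nodes before stage $t$ total at most $\Delta(s,t)$, because each pays at most the tolerance of its first round. ◁

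**Claim 3.** The invariant holds at all stages.

*Proof.* It holds at $0$. Assume it up to $t$. Claim 2 for the root, with $c=1/2$, gives $x_t\le1/4+6/99$. Stage $t$ adds at most $2/99$, so $x_{t+1}<1/2$.

Consider a window found by $\alpha$ at a stage $s\le t$, in a round $k$ that is current at $t+1$. Let $r$ be its right endpoint and $\mu$ its margin. The tolerances chosen from stage $s$ on have sum at most $\mu/99$. We have $x_t<r$ and $V_{\alpha k}=V_\alpha$, so Claim 2 and (4) give
$$V_\alpha(t)\le V_\alpha(s)+q_\alpha(r-x_s)+3\mu/99.$$

At stage $t$, the path of visited nodes either passes through $\alpha k$ or leaves the path to $\alpha$ at some $\beta\in A(\alpha)$, in a round of $\beta$ that started after stage $s$. Hence any node outside $A(\alpha)$ that pays at stage $t$ was first visited at stage $s$ or later. Likewise, any step belongs to a round that started at stage $s$ or later. So $V_\alpha$ grows by at most $2\mu/99$ at stage $t$, and
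$$V_\alpha(t+1)<V_\alpha(s)+q_\alpha(r-x_s)+\mu=G_\alpha(r).$$
Finally, $P_\beta(t+1)\le\varepsilon_\beta F_\beta(x_t)\le\varepsilon_\beta F_\beta(r)$ for all $\beta\in A(\alpha)$. Adding these inequalities yields $x_{t+1}<r$. ◁

Let $x=\lim_sx_s$. Call a node *true* if it is visited infinitely often. Such a node stays alive forever. Each of its rounds finds a window, since otherwise it would take infinitely many steps of the same size.

Thus, for a true node $\alpha$, either some round $k$ never ends and $\alpha k$ is true, or all rounds end and $\alpha\infty$ is true. So there is a true node of every length.

*The number $x$ is not Martin-Löf random.* Infinitely many $d_e$ are defined only at the empty string. The corresponding true nodes never end their first round, so $x$ lies in the closure of infinitely many windows. The windows are computably enumerable and their lengths have finite sum. Slightly enlarged, they form a Solovay test that $x$ fails.

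Now consider a true node $\alpha$ all of whose rounds end. Let round $k$ end at stage $t_k$, and let $l_k\le x_{t_k}$ be the left endpoint of its window. The $l_k$ are nondecreasing and tend to $x$, so $P_\alpha(s)\to\varepsilon_\alpha F_\alpha(x)$. The payments from stage $t_k$ on show that
$$x-x_{t_k}\ge\varepsilon_\alpha\bigl(F_\alpha(x)-F_\alpha(l_{k-1})\bigr).\tag{5}$$

If $d_\alpha$ is total and constant, then $P_\alpha(0)=0$, $P_\alpha(s+1)\le\varepsilon_\alpha x_s$, and $P_\alpha(s)\to\varepsilon_\alpha x>0$. By induction on $s$, some payment is always outstanding, so $x_s<x$ for all $s$. Hence every window has its left endpoint below $x$. It follows that (5) applies to every true node $\alpha$ such that $d_\alpha(\sigma0)$ is defined whenever $0.\sigma<x$.

*The number $x$ is partial computably random.* Let $X$ be its binary expansion with infinitely many ones, and suppose that a partial computable martingale $d$ succeeds on $X$. Modify $d$ as follows. At $\sigma$, wait until $d(\sigma0)$ converges or some $x_s$ exceeds the right endpoint of $[\sigma]$. In the first case bet in the same proportion as $d$, and in the second case do not bet.

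The new martingale agrees with $d$ along $X$ and is defined at $\sigma0$ whenever $0.\sigma<x$. After arranging the savings property, it is $d_\alpha$ for a true node $\alpha$. For every prefix $\sigma$ of $X$ and all large $k$, we have $0.\sigma\le l_{k-1}<x$. So (5) and the savings property give
$$x-l_{k-1}\ge\varepsilon_\alpha\bigl(F_\alpha(x)-F_\alpha(l_{k-1})\bigr)\ge\varepsilon_\alpha\bigl(d_\alpha(\sigma)-2\bigr)(x-l_{k-1}).$$
Hence $d_\alpha\le2+1/\varepsilon_\alpha$ along $X$, a contradiction.

*The number $x$ is not speedable.* Let $(y_i)_i$ be a left-approximation of $x$. For $0.\sigma<x$, let $i(\sigma)$ be least with $y_{i(\sigma)}>0.\sigma$, and let $t(\sigma)$ be least with $x_{t(\sigma)}>y_{i(\sigma)}$. Consider a program that, on inputs $\sigma0$ and $\sigma1$, searches for $t(\sigma)$ and then outputs $1$ after more than $t(\sigma)$ steps. Let $\alpha$ be a true node for this program. Then $F_\alpha$ is the identity and (5) applies.

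For large $i$, choose $k$ with $l_{k-1}<y_i\le l_k$. The window $[\sigma]$ of round $k$ satisfies $i(\sigma)\ge i+1$ and $t_k\ge t(\sigma)$. Therefore
$$x-y_{i+1}>x-x_{t_k}\ge\varepsilon_\alpha(x-l_{k-1})>\varepsilon_\alpha(x-y_i).$$
So $x$ is not superspeedable. By Corollary 6, it is not speedable. ∎

## 5 Left-computability versus nonmonotonic betting

It remains to show that Theorems 9 and 10 fail for Kolmogorov–Loveland randomness. Recall that a sequence $X$ is *autoreducible* if an oracle algorithm computes each bit $X(i)$ from $X$ without querying position $i$.

**Theorem 11.** For a left-computable number $x$, the following are equivalent:

1. $x$ is Martin-Löf random.
2. $x$ is Kolmogorov–Loveland random.
3. $x$ is partial computably random and its binary expansion is not autoreducible.

As in the splitting theorem of Merkle, Miller, Nies, Reimann and Stephan [7], the proof compares the times of two events, and either order can be exploited by some strategy.

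*Proof.* The implication from 1 to 2 is standard, and so is the one from 2 to 3. Indeed, given an autoreduction, a strategy can repeatedly choose an unread position, read the bits needed to compute it without betting, and then bet everything on the result.

Now let $x$ be partial computably random but not Martin-Löf random. Let $X$ be its expansion and $(x_s)_s$ a left-approximation. Let $(U_k)_k$ be a Martin-Löf test on Cantor space covering $X$, where $U_k$ has measure at most $2^{-k}$ and is the union of a uniformly computable increasing sequence of clopen sets $U_k[s]$. We show that $X$ is autoreducible.

For $\sigma$ of length $i$ with $0.\sigma1<x$, let $t(\sigma)$ be the first $s$ with $x_s\ge0.\sigma1$, and put
$$C_\sigma=\{Z:\sigma0Z\in U_{3i}[t(\sigma)]\}.$$
This clopen set can be computed from $\sigma$ and has measure at most $2^{1-2i}$.

**Claim.** For almost all $i$, if $X=\sigma1Z$ with $|\sigma|=i$, then $Z\notin C_\sigma$.

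*Proof.* Divide an initial capital of $1$ into accounts, giving account $i$ the amount $2^{-i-1}$. This account bets only after it has read a string $\sigma1$ with $|\sigma|=i$. It then computes $C_\sigma$ and, if that set is nonempty, stakes everything on the rest of the sequence belonging to it.

The sum of the accounts is a partial computable martingale defined along $X$. If the claim fails at $i$, then account $i$ reaches capital at least $2^{-i-1}2^{2i-1}=2^{i-2}$. This can happen for only finitely many $i$. ◁

Write $X=\sigma bZ$ with $|\sigma|=i$. To compute $b$ from $\sigma$ and $Z$, search for the first $s$ such that
$$x_s\ge0.\sigma1\qquad\text{or}\qquad\sigma0Z\in U_{3i}[s].$$
Answer $1$ if the first condition holds, and $0$ otherwise.

If $b=0$, the first condition never holds, and the second eventually does because $X\in U_{3i}$. If $b=1$ and $i$ is large, the first condition holds at stage $t(\sigma)$, and by the claim the second has not held by then. So the answer is correct for almost all $i$, and the remaining bits can be stored in a table. ∎

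Together with the theorem of Merkle and Titov [8] that Martin-Löf random numbers are not speedable, this completes the proof of Theorem 2.

## 6 Future research

The strategy in the last proof must be able to postpone reading a bit for as long as the autoreduction needs. We do not know whether Theorems 9 and 10 extend to partial strategies that read the bits in a computable order fixed in advance.

Theorem 5 needs much less than partial computable randomness, whereas Theorem 11 uses bets of unequal sizes. Can a Kolmogorov–Loveland *stochastic* number be speedable? By Corollary 6, such a number would be superspeedable.

## References

[1] V. Brattka, J. S. Miller, A. Nies. Randomness and differentiability. *Transactions of the AMS* 368 (2016), 581–605. arXiv:1104.4465.

[2] R. Downey, D. Hirschfeldt. *Algorithmic Randomness and Complexity.* Springer, 2010.

[3] R. Downey, G. LaForte. Presentations of computably enumerable reals. *Theoretical Computer Science* 284 (2002), 539–555.

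[4] R. Hölzl, P. Janicki. Benign approximations and non-speedability. arXiv:2303.11986.

[5] R. Hölzl, P. Janicki, W. Merkle, F. Stephan. Randomness versus superspeedability. *MFCS 2024*, LIPIcs 306. arXiv:2404.15811.

[6] C. Liu, B. Meng. Separating Kolmogorov-Loveland randomness from Martin-Löf randomness. arXiv:2611.31004.

[7] W. Merkle, J. S. Miller, A. Nies, J. Reimann, F. Stephan. Kolmogorov–Loveland randomness and stochasticity. *Annals of Pure and Applied Logic* 138 (2006), 183–210.

[8] W. Merkle, I. Titov. Speedable left-c.e. numbers. *CSR 2020*, LNCS 12159, 303–313.

[9] A. Nies. *Computability and Randomness.* Oxford University Press, 2009.
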